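\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the $W_1$ continuity of the von Neumann entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a one-page proof of the continuity bound of De Palma and Trevisan [Ann.\ Henri Poincar\'e 24, 4237 (2023)]: if two states of $n$ spins of dimension $q$ are at quantum $W_1$ distance $nw$, their entropies differ by at most $n\,h_2(w)+nw\ln(q^2-1)$.
The proof compares one state with the image of the other under independent depolarizing noise with error probability $w$.
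It needs only the definition of the distance, Klein's inequality and the operator monotonicity of the logarithm, and it yields the exact constants without tensor powers or typical subspaces.
The same argument shows that for separable states $q^2$ can be lowered to its classical value $q$.
\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be probability distributions on the strings of $n$ symbols from an alphabet of size $q$.
Among all the pairs of random strings with laws $\mu$ and $\nu$, choose one for which the expected number of mismatched symbols is smallest.
This number is the Wasserstein distance of order $1$, or $W_1$ distance, for the Hamming cost \cite{ornstein}.
If it equals $nw$, Fano's inequality applied to each symbol gives \cite[Proposition 8]{PW}
\begin{equation}\label{eq:classical}
\frac{\left|S(\mu)-S(\nu)\right|}{n}\le h_2(w)+w\ln(q-1)\,,
\end{equation}
where $S$ is the Shannon entropy and $h_2(w)=-w\ln w-(1-w)\ln(1-w)$.

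Ref.~\cite{DMTL} extended the $W_1$ distance to the states of $n$ quantum spins.
The extension is not defined through couplings, so the proof of \eqref{eq:classical} does not carry over, and the entropy bound obtained there contains an additional term $w\ln n$.
De Palma and Trevisan removed this term by proving that the von Neumann entropy satisfies \eqref{eq:classical} with $q^2$ in place of $q$ \cite[Theorem 9.1]{DT}.
Since their bound is uniform in $n$, it passes to the specific entropy of infinite lattices \cite[Corollary 10.1]{DT}.
It has also become a basic tool in information theory for almost i.i.d.\ sources \cite{MSR,GDDL,GLHL}.

\subsection{Our contribution}

We reprove the theorem of De Palma and Trevisan with the same constants and for all pairs of states (Theorem~\ref{thm:main}).
To bound $S(\rho)-S(\sigma)$, we depolarize each spin of $\sigma$ with error probability $w$, and call $\omega$ the result.
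Klein's inequality gives $S(\rho)\le-\mathrm{Tr}[\rho\ln\omega]$.
Since the noise acts on every spin, $\ln\omega$ depends only boundedly on each of them, and replacing $\rho$ by $\sigma$ costs at most $nw\ln\frac{(1-w)(q^2-1)}{w}$.
Since no error occurs with probability $(1-w)^n$, replacing $\omega$ by $\sigma$ then costs at most $-n\ln(1-w)$.
The two costs add up exactly to the desired bound.

Section~\ref{sec:defs} fixes the notation and Section~\ref{sec:W1} recalls the quantum $W_1$ distance.
Section~\ref{sec:main} contains the proof.
Section~\ref{sec:sep}, which is not needed for the main theorem, adapts the proof to separable states, and Section~\ref{sec:persp} mentions two further questions.
Appendix~\ref{app:aux} proves the two textbook inequalities that we use.

\subsection{Related approaches}

The proof in Ref.~\cite{DT}, the only earlier one known to us, has two stages.
The first treats a state $\sigma$ proportional to a projector.
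It introduces the distance operator of the support of $\sigma$, bounds its Lipschitz constant and the dimensions of its eigenspaces, and applies the maximum entropy principle.
The second reduces the general case to the first through the typical projectors of $\sigma^{\otimes k}$, the additivity of the $W_1$ distance, a transportation inequality of Marton's type and a double limit.
None of these steps is needed here.

Our ingredients come from three earlier works.
Polyanskiy and Wu \cite{PW} showed in the classical setting that noise makes the logarithm of a distribution Lipschitz, and that this controls entropy differences in terms of Wasserstein distances.

Mazzola, Sutter and Renner \cite[Proposition 3.1]{MSR} used this mechanism for quantum states, to prove the $W_1$ continuity of the relative entropy of a resource.
They apply independent noise to each spin of a state and use the Lipschitz constant of the logarithm of the output, as we do.
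Their proof takes the theorem of De Palma and Trevisan as an input to control the entropy term.

Berta, Costa Rico, Kossmann, Lami and Zeiss \cite[Theorem 1.1 and Remark 1.2]{BCKLZ} proved the sharp continuity bound for the conditional entropy in trace distance by means of a comparison state with a single depolarized subsystem.
The single-spin versions of our operator inequalities \eqref{eq:two}, and the computation that produces $h_2(w)+w\ln(q^2-1)$ from them, appear in their proof.

What we add is the observation that the construction of Ref.~\cite{BCKLZ} can be performed on all the spins at once with no loss in the constants, and that this alone proves the theorem of Ref.~\cite{DT}.

\section{Finite quantum spin systems}\label{sec:defs}

Throughout, $\Lambda$ is a set of $n\ge1$ sites, each carrying the Hilbert space $\mathbb{C}^q$ with $q\ge2$.
For $X\subseteq\Lambda$, we write $\mathcal{O}_X$ for the self-adjoint operators on $(\mathbb{C}^q)^{\otimes\Lambda}$ that act as the identity outside $X$.
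The set of the states is $\mathcal{S}_\Lambda$, the partial trace over the site $x$ is $\mathrm{Tr}_x$, and $\|\cdot\|_1$ is the trace norm.
In operator inequalities, a number stands for the corresponding multiple of the identity $\mathbb{I}$.
The von Neumann entropy is $S(\rho)=-\mathrm{Tr}[\rho\ln\rho]$, and it takes values in $[0,n\ln q]$.

We use two standard facts \cite{NC,bhatia}, whose proofs are recalled in Appendix~\ref{app:aux}.

\begin{lem}[Klein's inequality]\label{lem:klein}
If $\rho,\,\omega\in\mathcal{S}_\Lambda$ and $\omega>0$, then $S(\rho)\le-\mathrm{Tr}[\rho\ln\omega]$.
\end{lem}

\begin{lem}[Operator monotonicity of the logarithm]\label{lem:log}
If $0<A\le B$, then $\ln A\le\ln B$.
\end{lem}

Let $\mathsf{X}|k\rangle=|k+1\bmod q\rangle$ and $\mathsf{Z}|k\rangle=e^{2\pi ik/q}|k\rangle$.
The \emph{Weyl operators} are the $q^2$ unitaries $\mathsf{X}^r\mathsf{Z}^s$ with $0\le r,s<q$.
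We list their copies on the site $x$ as $U_{x,0}=\mathbb{I},\,U_{x,1},\,\ldots,\,U_{x,q^2-1}$.
Summing the conjugates of $|k\rangle\langle l|$ over the powers of $\mathsf{Z}$ gives $q\,\delta_{kl}|k\rangle\langle k|$, and summing those of $|k\rangle\langle k|$ over the powers of $\mathsf{X}$ gives the identity.
Hence every operator $A$ on $(\mathbb{C}^q)^{\otimes\Lambda}$ satisfies
\begin{equation}\label{eq:twirl}
\sum_{j=0}^{q^2-1}U_{x,j}\,A\,U_{x,j}^\dag=q\,\mathbb{I}_x\otimes\mathrm{Tr}_xA\,.
\end{equation}

\section{The quantum \texorpdfstring{$W_1$}{W1} distance}\label{sec:W1}

\begin{defn}[$W_1$ norm \cite{DMTL}]\label{defn:W1}
For a traceless $\Delta\in\mathcal{O}_\Lambda$,
\begin{equation}
\left\|\Delta\right\|_{W_1}=\frac12\min\left\{\sum_{x\in\Lambda}\left\|\Delta^{(x)}\right\|_1:\Delta=\sum_{x\in\Lambda}\Delta^{(x)}\,,\;\Delta^{(x)}\in\mathcal{O}_\Lambda\,,\;\mathrm{Tr}_x\Delta^{(x)}=0\right\}\,.
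\end{equation}
The \emph{quantum $W_1$ distance} between the states $\rho$ and $\sigma$ is $\|\rho-\sigma\|_{W_1}$.
\end{defn}

This distance never exceeds $n$.
Indeed, if the sites are numbered from $1$ to $n$ and subscripts denote marginals, an admissible decomposition of $\rho-\sigma$ is
\begin{equation}\label{eq:telescope}
\Delta^{(x)}=\rho_{1\ldots x}\otimes\sigma_{x+1\ldots n}-\rho_{1\ldots x-1}\otimes\sigma_{x\ldots n}\,,\qquad\left\|\Delta^{(x)}\right\|_1\le2\,.
\end{equation}

The distance enters our estimates only through H\"older's inequality, in the following form.
It is the easy half of the duality with the Lipschitz constant established in Ref.~\cite{DMTL}.

\begin{lem}\label{lem:holder}
Let $H\in\mathcal{O}_\Lambda$ and $a\le b$.
Suppose that for each $x\in\Lambda$ there is $H_x\in\mathcal{O}_{\Lambda\setminus x}$ with $a\le H-H_x\le b$.
Then every traceless $\Delta\in\mathcal{O}_\Lambda$ satisfies
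\begin{equation}
\mathrm{Tr}[\Delta\,H]\le(b-a)\left\|\Delta\right\|_{W_1}\,.
\end{equation}
\end{lem}

\begin{proof}
Take an optimal decomposition in Definition~\ref{defn:W1}.
Since $\mathrm{Tr}_x\Delta^{(x)}=0$, the operator $\Delta^{(x)}$ has zero trace against every element of $\mathcal{O}_{\Lambda\setminus x}$, so
\begin{equation}
\mathrm{Tr}[\Delta\,H]=\sum_{x\in\Lambda}\mathrm{Tr}\left[\Delta^{(x)}\left(H-H_x-\frac{a+b}{2}\,\mathbb{I}\right)\right]\le\frac{b-a}{2}\sum_{x\in\Lambda}\left\|\Delta^{(x)}\right\|_1\,.\qedhere
\end{equation}
\end{proof}

\section{\texorpdfstring{$W_1$}{W1} continuity of the von Neumann entropy}\label{sec:main}

\begin{thm}[De Palma and Trevisan {\cite[Theorem 9.1]{DT}}]\label{thm:main}
Let $\rho,\,\sigma\in\mathcal{S}_\Lambda$ and $w=\|\rho-\sigma\|_{W_1}/n$.
Then
\begin{equation}\label{eq:main}
\frac{\left|S(\rho)-S(\sigma)\right|}{n}\le h_2(w)+w\ln\left(q^2-1\right)\,.
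\end{equation}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}

We first construct the state with which $\rho$ will be compared.

\begin{prop}[Comparison state]\label{prop:omega}
Let $\sigma\in\mathcal{S}_\Lambda$ be positive definite, and let $0<\alpha\le\beta$ satisfy $\beta+(q^2-1)\,\alpha=1$.
There are a state $\omega\in\mathcal{S}_\Lambda$ and operators $B_x\in\mathcal{O}_{\Lambda\setminus x}$ such that
\begin{equation}\label{eq:two}
\omega\ge\beta^n\,\sigma\,,\qquad\alpha\,B_x\le\omega\le\beta\,B_x\quad\forall\,x\in\Lambda\,.
\end{equation}
\end{prop}

\begin{proof}
Let $\omega$ be obtained by applying to $\sigma$ all the $n$ commuting depolarizing channels
\begin{equation}\label{eq:N}
\mathcal{N}_x(A)=\beta\,A+\alpha\sum_{j=1}^{q^2-1}U_{x,j}\,A\,U_{x,j}^\dag\,,\qquad x\in\Lambda\,.
\end{equation}
Expanding their product writes $\omega$ as a sum of positive operators, one of which is $\beta^n\sigma$.
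This gives the first inequality.

Fix $x$ and apply $\mathcal{N}_x$ last, so that $\omega=\mathcal{N}_x(\eta)$ for some state $\eta$.
Then $\omega$ is a combination of the $q^2$ positive operators $U_{x,j}\,\eta\,U_{x,j}^\dag$, with coefficients in $[\alpha,\beta]$.
By \eqref{eq:twirl}, the sum of these operators is $B_x=q\,\mathbb{I}_x\otimes\mathrm{Tr}_x\eta$.
This gives the other two inequalities.
\end{proof}

We now prove the theorem.
Call $\phi(w)$ the right-hand side of \eqref{eq:main}.
By symmetry, it is enough to show that $S(\rho)\le S(\sigma)+n\,\phi(w)$.
If $w=0$, the two states coincide.
If $1-q^{-2}\le w\le1$, the concavity of $\phi$ gives
\begin{equation}
\phi(w)\ge\min\left\{\phi\left(1-q^{-2}\right),\,\phi(1)\right\}=\ln\left(q^2-1\right)\ge\ln q\ge\frac{S(\rho)}{n}\,.
\end{equation}
So let $0<w<1-q^{-2}$.
We may also suppose $\sigma>0$: mixing both states with a fraction $\epsilon$ of the maximally mixed state multiplies $w$ by $1-\epsilon$, and $S$ and $\phi$ are continuous.

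Apply Proposition~\ref{prop:omega} with
\begin{equation}
\alpha=\frac{w}{q^2-1}<\beta=1-w\,,\qquad\text{so that}\qquad\phi(w)=-(1-w)\ln\beta-w\ln\alpha\,.
\end{equation}
By \eqref{eq:two}, $\omega$ and all the $B_x$ are positive definite.
Taking logarithms with Lemma~\ref{lem:log}, we get
\begin{subequations}
\begin{gather}
\ln\omega\ge\ln\sigma+n\ln\beta\,,\label{eq:log1}\\
\ln\alpha\le\ln\omega-\ln B_x\le\ln\beta\qquad\forall\,x\in\Lambda\,,\label{eq:log2}
\end{gather}
\end{subequations}
with $\ln B_x\in\mathcal{O}_{\Lambda\setminus x}$.
Therefore,
\begin{align}\label{eq:chain}
S(\rho)&\overset{\mathrm{(a)}}{\le}-\mathrm{Tr}[\sigma\ln\omega]+\mathrm{Tr}[(\sigma-\rho)\ln\omega]\nonumber\\
&\overset{\mathrm{(b)}}{\le}S(\sigma)-n\ln\beta+\mathrm{Tr}[(\sigma-\rho)\ln\omega]\nonumber\\
&\overset{\mathrm{(c)}}{\le}S(\sigma)-n\ln\beta+nw\left(\ln\beta-\ln\alpha\right)=S(\sigma)+n\,\phi(w)\,,
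\end{align}
where (a) is Klein's inequality, (b) is \eqref{eq:log1} traced against $\sigma$, and (c) is Lemma~\ref{lem:holder}, whose hypothesis is \eqref{eq:log2}.
This proves Theorem~\ref{thm:main}.\qed

\section{\texorpdfstring{$W_1$}{W1} continuity for separable states}\label{sec:sep}

The proof above locates the origin of the constant $q^2$: it is the number of unitaries in \eqref{eq:twirl}.
When $\sigma$ is not entangled, a different choice of the weights recovers the classical constant of \eqref{eq:classical}.
The analogous refinement for the conditional entropy in trace distance is \cite[Proposition 2.1]{BCKLZ}.

\begin{prop}\label{prop:sep}
Let $\sigma\in\mathcal{S}_\Lambda$ be separable between $x$ and $\Lambda\setminus x$ for each $x\in\Lambda$.
Then every $\rho\in\mathcal{S}_\Lambda$ with $w=\|\rho-\sigma\|_{W_1}/n\le1-1/q$ satisfies
\begin{equation}\label{eq:sep}
\frac{S(\rho)-S(\sigma)}{n}\le h_2(w)+w\ln(q-1)\,.
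\end{equation}
\end{prop}

\begin{proof}
Mixing with the maximally mixed state preserves separability, so we may again suppose $\sigma>0$ and $w>0$.
Let $\mathcal{T}_x(A)=\mathbb{I}_x\otimes\mathrm{Tr}_xA$.
The inequality $\sigma\le\mathcal{T}_x(\sigma)$ holds for states that factorize between $x$ and $\Lambda\setminus x$, and hence for their mixtures.
Set $\alpha=\frac{w}{q-1}\le\beta=1-w$ and
\begin{equation}
\mathcal{M}_x(A)=(\beta-\alpha)\,A+\alpha\,\mathcal{T}_x(A)\,.
\end{equation}
These maps are positive and trace preserving, they commute with each other and with all the $\mathcal{T}_y$, and
\begin{equation}
\mathcal{M}_x(\sigma)\ge\beta\,\sigma\,,\qquad\alpha\,\mathcal{T}_x(\sigma)\le\mathcal{M}_x(\sigma)\le\beta\,\mathcal{T}_x(\sigma)\,.
\end{equation}
Iterating the first inequality, and applying $\prod_{y\neq x}\mathcal{M}_y$ to the other two, we obtain \eqref{eq:two} for
\begin{equation}
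\omega=\Big(\prod_{y\in\Lambda}\mathcal{M}_y\Big)(\sigma)\,,\qquad B_x=\mathcal{T}_x\Big(\Big(\prod_{y\neq x}\mathcal{M}_y\Big)(\sigma)\Big)\,.
\end{equation}
The steps (a), (b) and (c) of \eqref{eq:chain} use no other property of $\omega$.
They bound the left-hand side of \eqref{eq:sep} by $-(1-w)\ln\beta-w\ln\alpha$, which is its right-hand side.
\end{proof}

\begin{rem}
For every $n$ and every $w\le1-1/q$, equality holds in \eqref{eq:sep} for
\begin{equation}
\sigma=|0\rangle\langle0|^{\otimes n}\,,\qquad\rho=\mathrm{diag}\left(1-w,\,\tfrac{w}{q-1},\,\ldots,\,\tfrac{w}{q-1}\right)^{\otimes n}\,.
\end{equation}
Their distance is at most $nw$ by the decomposition \eqref{eq:telescope}, and at least $nw$ by Lemma~\ref{lem:holder} with $H=\sum_x\left(\mathbb{I}-|0\rangle\langle0|_x\right)$.
\end{rem}

\section{Perspectives}\label{sec:persp}

The chain \eqref{eq:chain} works for any state $\omega$ that satisfies \eqref{eq:two}, so refinements of Theorem~\ref{thm:main} can be sought by changing the noise.
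We leave two questions open.

\begin{enumerate}
\item For $n=1$ the hypothesis on $\sigma$ in Proposition~\ref{prop:sep} always holds, and \eqref{eq:sep} gives the sharp bound of Audenaert \cite{audenaert} for $w\le1-1/q$.
What is the exact modulus of continuity over all states for a fixed $n\ge2$?
\item The identity \eqref{eq:twirl} requires spins of finite dimension.
Is there a choice of the noise that gives a bound uniform in $n$ for infinite-dimensional spins with bounded energy per site?
\end{enumerate}

\appendix

\section{Auxiliary lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:klein}]
Write $\rho=\sum_ir_i|i\rangle\langle i|$ with $r_i>0$ and orthonormal vectors $|i\rangle$, and let $s_i=\langle i|\omega|i\rangle$.
The concavity of the scalar logarithm gives $\langle i|\ln\omega|i\rangle\le\ln s_i$.
Using $\ln t\le t-1$,
\begin{equation}
S(\rho)+\mathrm{Tr}[\rho\ln\omega]\le\sum_ir_i\ln\frac{s_i}{r_i}\le\sum_i(s_i-r_i)\le0\,.\qedhere
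\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
Inversion reverses the order of positive definite operators, so
\begin{equation}
\ln B-\ln A=\int_0^\infty\left((A+t\,\mathbb{I})^{-1}-(B+t\,\mathbb{I})^{-1}\right)dt\ge0\,.\qedhere
\end{equation}
\end{proof}

\end{document}
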